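# Sharp threshold for global phase synchronization in an array of time-delay systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global phase synchronization (GPS) in a unidirectional array of nonidentical Mackey-Glass systems has been known from simulations. We prove that it occurs for any number $N$ of responses, assuming that the projected attractor of the drive rotates about some center, and we determine the coupling strength $C$ that it requires. An explicit coupling linear in $N$ suffices for all positive initial data of the responses. For a generic center, the number of systems locked to the drive divided by $C$ converges to a length $L\in(0,\infty]$, so that the critical coupling satisfies $C_c(N)/N\to1/L$. Beyond this length, phase slips recur forever. The length is defined by one continuum equation and depends on the parameter mismatches only through their mean. If the mean is nonzero, $L$ is finite for an open set of centers, and the residual phase error is of order $N/C$ for every center. If the mismatches are independent, identically distributed and of mean zero, a coupling of order $N/\ln N$ suffices.

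## I. Introduction

Chaotic phase synchronization is the state in which coupled chaotic systems keep bounded phase differences although their amplitudes differ [1]. It is hard to study in time-delay systems, whose attractors usually have no evident center of rotation. Senthilkumar, Lakshmanan and Kurths obtained such a center by a nonlinear change of coordinates [2]. With this tool, Suresh *et al.* [3] found numerically that unidirectional arrays of 20 and 50 Mackey-Glass systems reach global phase synchronization (GPS) at $C\approx1.12$ and $C\approx2.4$. The systems lock to the drive in sequence, and those not yet locked form clusters. Later numerical studies treated piecewise linear systems [4] and complete synchronization of identical units [5]. These studies give neither a proof of GPS nor a law for its threshold.

Analytical results exist for neighboring problems. Sufficient couplings are known for two identical delay systems [6,7]. For heterogeneous networks there are general upper bounds on the synchronization error [8], which do not locate the onset of phase slips. Chains of phase oscillators have been analyzed through continuum limits [9] and through partial sums of the disorder [10]. For chaotic arrays, earlier work reports algebraic growth of the threshold with size [11], downstream amplification of perturbations [12], and a finite penetration depth of synchronization, bounded by space-time defects [13]. We draw on these ideas, but we know of no rigorous asymptotic formula for the threshold of an array of nonidentical chaotic delay systems.

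Here we derive such a formula for the array of Ref. [3]. We use no phase reduction, and we do not assume that the mismatch or the delay is small. The position $n$ enters through $s=n/C$. The projected attractor deforms as $s$ grows, and locking ends where it first reaches the center of rotation. This explains why synchronization is sequential.

Section II describes the array and defines GPS. Section III proves an explicit sufficient condition, and Sec. IV gives the sharp threshold. Section V examines the role of the mean mismatch, and Sec. VI summarizes the results and their limits. Two technical proofs are given in the appendices.

## II. Linear array of Mackey-Glass systems and its phases

We label the drive by $0$ and the responses by $n\ge1$:

$$
\dot x_0=G_{\alpha_0}(x_0),\qquad \dot x_n=G_{\alpha_n}(x_n)+C(x_{n-1}-x_n), \tag{1}
$$

$$
G_\alpha(x)(t)=-\beta x(t)+\alpha f(x(t-\tau)),\qquad f(x)=\frac{x}{1+x^c}.
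$$

Here $\beta,\tau>0$, $c>1$ and $0<\alpha_n\le\alpha_+$ for all $n\ge0$. The initial functions are continuous and positive, so the solutions are positive and bounded. We put $f(x)=0$ for $x<0$, write $\|\cdot\|$ for the supremum norm on $\mathbb R$, and set

$$
M=\sup f,\quad B=\frac{\alpha_+M}{\beta},\quad \Delta=\sup_n|\alpha_n-\alpha_0|,\quad \gamma=\alpha_+\sup|f'|-\beta .
$$

We assume $\gamma>0$. The values in Ref. [3] are $\beta=0.1$, $c=10$, $\tau=20$, $\alpha_0=0.2$ and $\alpha_n\in(0.17,0.2)$. They give $M=9^{0.9}/10$, $\sup|f'|=81/40$ and $\gamma=0.305$.

Fix a trajectory of the drive with $\liminf_{t\to\infty}x_0(t)=m>0$. Its attractor $A$ is the set of locally uniform limits of $x_0(t_k+\cdot)$ with $t_k\to\infty$. This set is shift invariant and compact for locally uniform convergence. Each $\xi\in A$ solves the drive equation on $\mathbb R$ and satisfies $m\le\xi\le B$.

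A positive signal is projected to the complex plane by

$$
Z[x](t)=x(t)+i\,h\big(x(t),x(t-\theta_1),\dots,x(t-\theta_j)\big). \tag{2}
$$

The function $h$ is real analytic for positive arguments and homogeneous of degree one. This covers ordinary delay coordinates, and also the transformation $h=x(t-\tau)x(t-\tau+\hat\tau)/x(t)$ of Refs. [2,3]. The projected drive attractor is $K_0=\{Z[\xi](0):\xi\in A\}$. Our standing hypothesis is that the drive has a phase.

**(H)** *There is $z_0\notin K_0$ such that, for every $\xi\in A$, the continuous argument of $Z[\xi](t)-z_0$ is unbounded on $\mathbb R$.*

This is the property indicated numerically by Fig. 1(b) of Ref. [3]. Let $\mathcal H$, the hole, be the component of $\mathbb C\setminus K_0$ containing $z_0$. Moving the center within $\mathcal H$ changes the argument by a bounded amount, so (H) holds for every $z\in\mathcal H$. It follows that $\mathcal H$ lies in the convex hull of $K_0$. In particular it is bounded, and $\operatorname{Re}z\ge m$ on it.

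For a center $z\in\mathcal H$, write $Z_n=Z[x_n]$ and $\phi_n=\arg(Z_n-z)$. The same projection and center serve for all systems. Some such convention is needed: Eq. (1) expresses $x_{n-1}$ through $x_n$, so a freely chosen projection of $x_n$ could simply reconstruct the drive.

We call systems $n-1$ and $n$ *locked* if, for all large $t$, the segment from $Z_{n-1}(t)$ to $Z_n(t)$ misses $z$. Equivalently, both phases are eventually defined and, for suitable branches, $|\phi_n-\phi_{n-1}|<\pi$. A *cluster* is a run of systems with all neighbors locked, and GPS means that $0,\dots,N$ form a cluster. This is the defect-free notion of Ref. [13]. It implies bounded phase differences, and hence equal mean frequencies whenever these exist. We use three quantities:

- $N_s(C)$ is the largest $N$, possibly infinite, for which GPS holds.
- $N_b(C)\ge N_s(C)$ is the largest $N$ such that $\phi_n-\phi_0$ is eventually defined and bounded for all $n\le N$.
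- $C_c(N)$ is the infimum of the $C'\ge\gamma$ such that GPS holds for all $C>C'$.

## III. GPS from the drive attractor

We first show that the responses forget their initial data. The constant $\gamma$ is the one-way analog of the bound for two identical systems in Refs. [6,7].

**Lemma 1.** *Let $C>\gamma$ and $\xi\in A$. There is a unique sequence of bounded solutions $\xi_n$ of Eq. (1) on $\mathbb R$ with $\xi_0=\xi$, and $me^{-\beta n/C}\le\xi_n\le B$. If $t_k\to\infty$ and $x_0(t_k+\cdot)\to\xi$, then $x_n(t_k+\cdot)\to\xi_n$ locally uniformly.*

*Moreover, suppose that $w_0=\xi$ and that bounded $C^1$ functions $w_1,\dots,w_N$ satisfy the response equations up to residuals of norm at most $\rho$. Then, for $n\le N$,*

$$
\|\xi_n-w_n\|\le\frac\rho\gamma\Big(e^{\gamma n/(C-\gamma)}-1\Big). \tag{3}
$$

*Proof.* Given $\xi_{n-1}$, the bounded solutions of the $n$th equation are the fixed points of

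$$
y\mapsto\int_{-\infty}^te^{-(\beta+C)(t-t')}\big[C\xi_{n-1}(t')+\alpha_nf(y(t'-\tau))\big]dt'.
$$

This map is a contraction with constant at most $(\beta+\gamma)/(\beta+C)$. The bounds on $\xi_n$ follow by induction from $0\le f\le M$.

The shifts $x_n(t_k+\cdot)$ are bounded and equicontinuous. By induction on $n$, each of their limits is a bounded solution with input $\xi_{n-1}$, and so equals $\xi_n$.

For $e_n=\|\xi_n-w_n\|$, the same integral formula gives $(\beta+C)e_n\le Ce_{n-1}+(\beta+\gamma)e_n+\rho$. Therefore

$$
e_n+\frac\rho\gamma\le\Big(1+\frac{\gamma}{C-\gamma}\Big)\Big(e_{n-1}+\frac\rho\gamma\Big),
$$

and $e_0=0$ yields Eq. (3). ∎

Lemma 1 provides a **locking test**: if the segment from $Z[\xi_{n-1}](0)$ to $Z[\xi_n](0)$ misses $z$ for every $\xi\in A$, then $n-1$ and $n$ are locked. Otherwise $z$ would lie on the actual segment at times $t_k\to\infty$. A subsequence with $x_0(t_k+\cdot)\to\xi$ would then put $z$ on the limiting segment.

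Since $z\notin K_0$, uniform continuity gives an $r=r(z)\in(0,m)$ such that

$$
\xi\in A,\ \ \|y-\xi\|\le r\quad\Longrightarrow\quad |Z[y](0)-Z[\xi](0)|<|Z[\xi](0)-z|. \tag{4}
$$

The number $r$ measures the size of the hole and does not involve the responses.

**Theorem 1.** *Assume (H), and let $z\in\mathcal H$ and $\Delta>0$. If*

$$
C>\gamma+\frac{\gamma N}{\ln\!\big(1+\gamma r/(\Delta M)\big)}, \tag{5}
$$

*then systems $0,\dots,N$ are in GPS, for all positive initial functions of the responses.*

*Proof.* The choice $w_n=\xi$ has residuals at most $\Delta M$. Equations (3) and (5) give $\|\xi_n-\xi\|\le r$ for $n\le N$. By Eq. (4), all the points $Z[\xi_n](0)$ lie in one open disc that excludes $z$. The segments joining them do too, and the locking test applies. ∎

For the parameters of Ref. [3], it suffices that $C>0.305\,[1+N/\ln(1+14r)]$.

## IV. GPS from the continuum limit

From now on we assume that the parameters have a mean:

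$$
\frac{\alpha_1+\dots+\alpha_n}{n}\to\bar\alpha,\qquad \delta=\bar\alpha-\alpha_0. \tag{6}
$$

This holds almost surely for independent, identically distributed parameters. Put $\Sigma_n=\sum_{k=1}^n(\alpha_k-\bar\alpha)$ and $\sigma_N=\max_{n\le N}|\Sigma_n|$, so that $\sigma_N=o(N)$.

### A. The synchronization length

The map $G_\alpha$ is globally Lipschitz on the space $X$ of bounded continuous functions on $\mathbb R$. Hence $dv/ds=G_\alpha(v)$ defines a flow $\Psi^\alpha_s$ on $X$. For $\xi\in A$ set $u_\xi(t,s)=(\Psi^{\bar\alpha}_s\xi)(t-s)$. This function solves

$$
\partial_su+\partial_tu=-\beta u+\bar\alpha f(u(t-\tau,s)),\qquad u(t,0)=\xi(t). \tag{7}
$$

Define $F_\xi(t,s)=Z[u_\xi(\cdot,s)](t)$ and

$$
K_s=\{F_\xi(0,s):\xi\in A\},\qquad L(z)=\inf\{s\ge0:z\in K_s\}, \tag{8}
$$

with $\inf\emptyset=\infty$. By shift invariance, $F_\xi(t,s)\in K_s$ for all $t$. Neither $N$, nor $C$, nor any individual response parameter appears in Eq. (8).

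**Lemma 2.** *The functions $u_\xi$ and $F_\xi$ are real analytic on $\mathbb R\times[0,\infty)$, and $me^{-\beta s}\le u_\xi\le B$. For bounded $s$, their derivatives up to second order are bounded uniformly in $t$ and $\xi$. The map $(\xi,s)\mapsto F_\xi(0,s)$ is continuous.*

The proof is in Appendix A. By compactness, $L(z)$ is attained when it is finite, and $L(z)>0$ on $\mathcal H$.

We can now state the main result. A property holds for *generic* $z$ if it holds outside a countable union of nowhere dense subsets of $\mathcal H$.

**Theorem 2.** *Assume (H) and Eq. (6), with arbitrary positive initial functions for the responses.*

*(a) Let $z\in\mathcal H$, and let $I\subset[0,\infty)$ be a compact interval with $z\notin K_s$ for all $s\in I$. For all large $C$, the systems with $n/C\in I$ form a cluster. In particular, $\liminf_{C\to\infty}N_s(C)/C\ge L(z)$.*

*(b) For generic $z$, with $1/\infty=0$,*

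$$
\lim_{C\to\infty}\frac{N_s(C)}{C}=L(z),\qquad \lim_{N\to\infty}\frac{C_c(N)}{N}=\frac1{L(z)}. \tag{9}
$$

*(c) If periodic solutions are dense in $A$, then also $N_b(C)/C\to L(z)$ for generic $z$.*

*(d) If $\delta\ne0$, then $L$ is finite on a nonempty open subset of $\mathcal H$.*

Part (a) covers the cluster attached to the drive. It also produces a detached cluster, of size proportional to $C$, wherever $K_s$ uncovers the center again.

### B. Locking using an averaged array

The disorder is removed by a near-identity correction, as in the method of averaging [14].

**Lemma 3.** *For each $S>0$ there is $Q_S$ such that, for $C\ge2\gamma$, $n\le N\le SC$ and $\xi\in A$,*

$$
\|\xi_n-u_\xi(\cdot,n/C)\|\le Q_S\,\frac{1+\sigma_N}{C}. \tag{10}
$$

*If $\delta=0$, there is $Q$ such that, for all $C>\gamma$ and all $n\le N$,*

$$
\|\xi_n-\xi\|\le Q\,\frac{\sigma_N}{C}\,e^{\gamma N/(C-\gamma)}. \tag{11}
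$$

*Proof.* Put $u_n=u_\xi(\cdot,n/C)$, $g_n=f(u_n(\cdot-\tau))$ and $w_n=u_n+\Sigma_ng_n/C$. Then $w_0=\xi$, and

$$
C(w_n-w_{n-1})=C(u_n-u_{n-1})+(\alpha_n-\bar\alpha)g_n+\Sigma_{n-1}(g_n-g_{n-1}).
$$

By Eq. (7), $G_{\alpha_n}(u_n)=\dot u_n+\partial_su_\xi(\cdot,n/C)+(\alpha_n-\bar\alpha)g_n$. The terms $(\alpha_n-\bar\alpha)g_n$ therefore cancel in the residual $\dot w_n+C(w_n-w_{n-1})-G_{\alpha_n}(w_n)$, which equals

$$
\big[C(u_n-u_{n-1})-\partial_su_\xi(\cdot,n/C)\big]+\Sigma_{n-1}(g_n-g_{n-1})+\frac{\Sigma_n}{C}\dot g_n-\big[G_{\alpha_n}(w_n)-G_{\alpha_n}(u_n)\big].
$$

By Lemma 2, the first term is $O(1/C)$ and the other three are $O(\sigma_N/C)$, with constants depending on $S$. Equation (10) follows from Eq. (3), because $\gamma N/(C-\gamma)\le2\gamma S$ and $\|w_n-u_n\|\le M\sigma_N/C$.

If $\delta=0$, then $u_\xi(t,s)=\xi(t)$. The first two terms vanish, and the constants in the other two do not depend on $S$. This gives Eq. (11). ∎

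Since $\sigma_N=o(N)$, the bound (10) tends to zero as $C\to\infty$ at fixed $S$. All the functions involved take values in $[me^{-\beta S},B]$, so

$$
\sup_{\xi\in A}\ \max_{n\le SC}\ \|Z[\xi_n]-F_\xi(\cdot,n/C)\|\to0. \tag{12}
$$

*Proof of Theorem 2(a).* The compact set $\bigcup_{s\in I}K_s$ is at a distance $d>0$ from $z$. Let $C$ be large and $n/C\in I$. By Eq. (12) and Lemma 2, both $Z[\xi_{n-1}](0)$ and $Z[\xi_n](0)$ lie within $d/2$ of $F_\xi(0,n/C)$, for every $\xi$. The locking test applies. For the last assertion, take $I=[0,s]$ with $s<L(z)$. ∎

### C. Loss of GPS using space-time defects

To prove the converse, we must show that contact of $K_s$ with the center forces a slip in the actual array. The starting point is an identity. At $s=0$, Eq. (7) gives

$$
\partial_su=\delta f(\xi(t-\tau))=\frac{\delta}{\alpha_0}(\dot\xi+\beta\xi).
$$

Write $Z=Z[\xi]$ and $\eta=\beta\delta/\alpha_0$. Euler's identity for the homogeneous map (2) then yields

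$$
\partial_sF_\xi(t,0)=\frac\delta{\alpha_0}\dot Z+\eta Z. \tag{13}
$$

To first order, the mean mismatch shifts time and dilates the projected attractor.

*Proof of Theorem 2(b).* If $\delta=0$, then $K_s=K_0$ and $L=\infty$ on $\mathcal H$, so the first limit follows from (a). Let $\delta\ne0$.

*Step 1: regular points are dense.* Let $J_\xi=\operatorname{Im}(\overline{\partial_tF_\xi}\,\partial_sF_\xi)$ be the Jacobian of $F_\xi$. By Eq. (13), $J_\xi(t,0)=\eta\operatorname{Im}(\overline{\dot Z}Z)$. If this vanished for all $t$, then $Z$, which is never zero, would stay on a ray from the origin. Its argument about $z_0$ would be bounded, contrary to (H). The analytic function $J_\xi$ is therefore nonzero on a dense set, for every $\xi\in A$.

*Step 2: a generic center is hit regularly.* For $q>0$ define

$$
O_q=\{F_\xi(t,s):\ \xi\in A,\ t\in\mathbb R,\ 0<s<q,\ J_\xi(t,s)\ne0\}.
$$

This set is open by the inverse function theorem, so its boundary is nowhere dense. Step 1 gives $K_s\subset\overline{O_q}$ for $s<q$. Discard the boundaries of $O_q$ for all rational $q$. For any remaining $z\in\mathcal H$ and any rational $q>L(z)$, we have $z\in K_{L(z)}\subset\overline{O_q}$, and hence $z\in O_q$.

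*Step 3: a regular hit destroys locking.* Let $z=F_\xi(t_*,s_*)$ with $0<s_*<q$ and $J_\xi(t_*,s_*)\ne0$. Choose a closed rectangle $R$ about $(t_*,s_*)$, inside $0<s<q$, on which $F_\xi$ is a diffeomorphism. The loop $F_\xi(\partial R)$ winds once about $z$ and stays at a distance $d>0$ from it.

Take $t_k\to\infty$ with $x_0(t_k+\cdot)\to\xi$. Let $Y_k(t,s)$ equal $Z_n(t_k+t)$ at $s=n/C$ and be linear in $s$ between these nodes. By Eq. (12) and Lemma 1, for every large $C$ we have $|Y_k-F_\xi|<d$ on $R$ for all large $k$. Then $Y_k(\partial R)$ also winds once about $z$, so $Y_k$ takes the value $z$ in $R$.

Thus, at arbitrarily late times, $z$ lies on the segment from $Z_{n-1}$ to $Z_n$ for some $n\le qC$. Hence $N_s(C)<qC$ for all large $C$. Letting $q\downarrow L(z)$ and using (a) proves the first limit. If $L(z)=\infty$, part (a) alone proves it.

*Step 4: inversion.* Let $a<L(z)$. For large $N$, every $C\ge N/a$ has $N_s(C)\ge aC\ge N$, so $C_c(N)\le N/a$. Let $b>L(z)$. For large $N$ we have $N_s(N/b)<N$, so $C_c(N)\ge N/b$. This proves the second limit. ∎

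The events in Step 3 are full phase slips. If $R$ is much thinner in $s$ than in $t$, then $\arg(F_\xi-z)$ varies arbitrarily little on its two short sides. The phase advances of the systems on its two long sides therefore differ by nearly $2\pi$.

*Proof of Theorem 2(d).* The function $d(\lambda)=\operatorname{dist}(z_0,\lambda K_0)$, $\lambda>0$, is Lipschitz, and $d(1)>0$. The ray $\{z_0/\lambda\}$ leaves $\mathcal H$ in both directions. So $d$ has nearest zeros $\lambda_-<1<\lambda_+$, and its derivative takes both signs between them. Choose $\lambda\in(\lambda_-,\lambda_+)$ with $\eta\,d'(\lambda)<0$, and put $z_1=z_0/\lambda\in\mathcal H$.

Let $p=Z[\xi](0)$ be a point of $K_0$ nearest to $z_1$, and let $\nu=(z_1-p)/|z_1-p|$. The function $\lambda'\mapsto|z_0-\lambda'p|$ lies above $d$ and touches it at $\lambda$. Hence $d'(\lambda)=-\operatorname{Re}(\bar\nu p)$, and so $\eta\operatorname{Re}(\bar\nu p)>0$.

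The open disc $D$ with center $z_1$ and radius $|z_1-p|$ lies in $\mathcal H$, and $\nu$ is its inward normal at $p$. By Eq. (13),

$$
F_\xi(-\delta s/\alpha_0,\,s)=p+s\,\eta p+O(s^2),
$$

which belongs to $D$ for all small $s>0$. For any $q>0$, the disc $D$ therefore meets some $K_s$ with $s<q$, and so it meets $O_q$. On the nonempty open set $D\cap O_q$ we have $L<q$. ∎

### D. Loss of GPS using periodic orbits

Slips of opposite signs could in principle cancel and leave the phase differences bounded. We exclude this by examining the periodic orbits in the attractor, following the viewpoint of Ref. [15]. The next lemma is proved in Appendix B.

**Lemma 4.** *Let $\Gamma$ be a closed plane curve with a real analytic periodic parametrization, and let $D$ be an open disc that meets it. If the winding number of $\Gamma$ takes only one value on $D\setminus\Gamma$, that value is zero.*

*Proof of Theorem 2(c).* Let $U_q$ be the set of $z\in\mathcal H$ with the following property: for some periodic $\xi\in A$ and some $s<q$, the closed curve $F_\xi(\cdot,s)$ misses $z$, and its winding number about $z$ differs from that of $F_\xi(\cdot,0)$. The set $U_q$ is open.

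Let $z\in\mathcal H\cap K_s$ with $s<q$, and let $D\subset\mathcal H$ be any disc about $z$. By density and Lemma 2, the curve $F_\xi(\cdot,s)$ meets $D$ for some periodic $\xi$. By (H), the winding number of $F_\xi(\cdot,0)$ is a nonzero constant on $D$. Lemma 4 shows that $D$ meets $U_q$, so $z\in\overline{U_q}$. As in Step 2, a generic $z$ therefore belongs to $U_q$ for every rational $q>L(z)$.

For $z\in U_q$, take the corresponding $\xi$ and $s$, and put $n=\lfloor sC\rfloor$. By uniqueness, $\xi_n$ is periodic with the period $T$ of $\xi$. By Eq. (12), the winding numbers of $Z[\xi_n]$ and $Z[\xi]$ about $z$ differ for all large $C$.

Choose $t_k\to\infty$ with $x_0(t_k+\cdot)\to\xi$, and fix a positive integer $l$. By Lemma 1, for large $k$ the difference $\phi_n-\phi_0$ changes by at least $2\pi l-1$ in absolute value over $[t_k,t_k+lT]$. Since $l$ is arbitrary, this difference cannot be eventually defined and bounded. Thus $N_b(C)<qC$. Together with $N_b\ge N_s$ and (a), this proves (c). ∎

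## V. GPS and the mean mismatch

Apply Eq. (3) with $w_n=\xi$ to the array with all response parameters equal to $\bar\alpha$, and let $C\to\infty$. This gives $\|u_\xi(\cdot,s)-\xi\|\le|\delta|M(e^{\gamma s}-1)/\gamma$. By Eq. (4), for $\delta\neq0$,

$$
L(z)\ge\frac1\gamma\ln\Big(1+\frac{\gamma r}{|\delta|M}\Big). \tag{14}
$$

The largest mismatch $\Delta$ of Theorem 1 is thus replaced by the mean mismatch in long arrays.

The mean also controls the quality of GPS. With $\operatorname{Arg}$ the principal argument, define the residual phase error

$$
E(N,C)=\max_{n\le N}\ \limsup_{t\to\infty}\Big|\operatorname{Arg}\frac{Z_n(t)-z}{Z_0(t)-z}\Big|.
$$

**Theorem 3.** *Assume (H), and let $z$ be any point of $\mathcal H$.*

*(a) Under Eq. (6), for small $s>0$,*

$$
\lim_{C\to\infty}E(\lfloor sC\rfloor,C)=\kappa|\delta|s+O(s^2),\qquad
\kappa=\frac1{\alpha_0}\max_{\xi\in A}\Big|\operatorname{Im}\frac{\dot Z+\beta Z}{Z-z}\Big|_{t=0}, \tag{15}
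$$

*where $Z=Z[\xi]$. The constant $\kappa$ is strictly positive.*

*(b) If $\alpha_1,\alpha_2,\dots$ are independent and identically distributed with mean $\alpha_0$, then almost surely*

$$
\liminf_{C\to\infty}\frac{N_s(C)}{C\ln C}\ge\frac1{2\gamma},\qquad C_c(N)\le(2\gamma+o(1))\frac N{\ln N}. \tag{16}
$$

*Proof.* (a) For small $s$ and large $C$, the ratios in the definition of $E$ are eventually close to $1$. By Lemma 1, the upper limit in time is a supremum over $\xi\in A$. By Eq. (12), $E$ converges to

$$
\max_{\xi\in A,\ s'\le s}\Big|\operatorname{Arg}\frac{F_\xi(0,s')-z}{F_\xi(0,0)-z}\Big|.
$$

Equation (13) and the uniform second-derivative bounds give the expansion.

If $\kappa=0$, then by shift invariance the phase $\phi=\arg(Z-z)$ of each $\xi\in A$ obeys

$$
\dot\phi=\frac{\beta|z|}{|Z(t)-z|}\sin(\phi-\arg z).
$$

It cannot cross the constant solutions $\arg z+k\pi$, so it is bounded. This contradicts (H).

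(b) By the law of the iterated logarithm, $\sigma_N\le N^{1/2+o(1)}$ almost surely. Take $N=\lfloor bC\ln C\rfloor$ with $0<b<1/(2\gamma)$. The right side of Eq. (11) is then at most $C^{\gamma b-1/2+o(1)}$, which is below $r$ for all large $C$. GPS follows as in Theorem 1. Letting $b\uparrow1/(2\gamma)$ gives the first inequality, and inverting it gives the second. ∎

When $\delta\ne0$, part (a) shows that the phase differences in a long, strongly coupled array are small but not zero. Keeping them below a small $\varepsilon$ costs $C\approx\kappa|\delta|N/\varepsilon$, whichever center is used. In Ref. [3] the drive lies at the edge of the mismatch interval, and uniform sampling gives $\delta=-0.015$. By part (b), centering that interval on the drive makes the required coupling sublinear in $N$.

## VI. Summary and conclusion

We have proved that a unidirectional array of nonidentical Mackey-Glass systems of any length attains GPS under the explicit condition (5), provided that the drive has a phase. For a generic center, the locked region grows with the coupling at the exact asymptotic rate $L(z)$, and $C_c(N)/N\to1/L(z)$. When periodic orbits are dense in the drive attractor, the same length marks the onset of unbounded phase differences. The mismatches affect $L$ only through their mean, and centered random mismatches reduce the threshold to at most order $N/\ln N$.

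The thresholds reported in Ref. [3], for 19 and 49 responses, correspond to $N/C\approx17$ and $20$. They are compatible with a linear law, although values at such moderate coupling do not determine $L$.

Some questions remain open. At $\tau=20$, hypothesis (H) rests on numerical evidence. The density of periodic orbits, used only in Theorem 2(c), is a further assumption. For $\delta\ne0$ we have proved that $L(z)$ is finite on an open set of centers, but not on the whole hole. Its value at a given center is now a question about the single equation (7), which contains neither the size of the array nor the coupling strength.

## Appendix A: Proof of Lemma 2

The function $v(s)=\Psi_s^{\bar\alpha}\xi$ satisfies

$$
v(s)=e^{-\beta s}\xi+\bar\alpha\int_0^se^{-\beta(s-s')}f\big(v(s')(\cdot-\tau)\big)\,ds',
$$

so $me^{-\beta s}\le v(s)\le B$.

The function $f$ extends holomorphically to a neighborhood of each compact subset of $(0,\infty)$. Hence $G_\alpha$ is an analytic vector field on the open set $\{v\in X:\inf v>0\}$. By Picard iteration in the complexified space, its flow there is jointly analytic in $s$ and in the initial point.

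For $\xi\in A$, the derivative $\dot\xi$ is bounded and Lipschitz. Thus $t\mapsto\xi(t+\cdot)$ is a $C^1$ curve in $X$. It is an integral curve of $G_{\alpha_0}$, and is therefore analytic. (The analyticity of bounded solutions goes back to Nussbaum [16].) The flow commutes with shifts, so

$$
u_\xi(t,s)=\big[\Psi_s^{\bar\alpha}\big(\xi(t-s+\cdot)\big)\big](0)
$$

is analytic in $(t,s)$. So is $F_\xi$, since $h$ is analytic.

The drive equation bounds $\dot\xi$ and $\ddot\xi$ uniformly on $A$. The function $y=\partial_tv$ solves $\partial_sy=-\beta y+\bar\alpha\,[f'(v)y](\cdot-\tau)$. The function $\partial_t^2v$ solves the same linear equation with the added source $\bar\alpha\,[f''(v)y^2](\cdot-\tau)$. Gronwall's inequality bounds both for bounded $s$. Equation (7) and its derivatives then bound $\partial_su$, $\partial_s\partial_tu$ and $\partial_s^2u$, and the chain rule gives the bounds for $F_\xi$.

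Finally, $G_{\bar\alpha}$ is also Lipschitz in the norm $\sup_te^{-|t|}|v(t)|$. On bounded subsets of $X$, this norm describes locally uniform convergence. Gronwall's inequality in this norm gives the continuity in $(\xi,s)$. ∎

## Appendix B: Proof of Lemma 4

The claim is clear for a constant curve, so let $\Gamma$ be nonconstant. We use the local structure supplied by Puiseux's theorem [17]. Near any parameter value, $\Gamma$ lies in a unique branch, that is, in the real part of an irreducible analytic curve germ. Such a branch consists of two half-branches issuing from its base point. Distinct branches through a point meet, locally, only at that point.

Each point has finitely many preimages in a period. By compactness, the image of $\Gamma$ is a finite graph. We include among its vertices the images of the zeros of $\dot\Gamma$, so that $\Gamma$ is a closed walk along the edges. For each edge, let $\mu$ be the absolute difference between the numbers of traversals in its two directions. The winding number jumps by $\pm\mu$ across that edge.

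Each passage through a vertex enters and leaves along the same branch, either crossing the vertex or turning back. The net flow into one half of a branch therefore equals the net flow out of the other, and the two halves have the same $\mu$. Consecutive edges of the walk thus have the same $\mu$, and so all edges do.

By assumption, $\mu=0$ on an edge meeting $D$. Hence the winding number has no jumps at all, and it equals its value at infinity, which is zero. ∎
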